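\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\R{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}_K}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[$K$-flow of $K$-outward minimizing sets]{Volume continuity and energy dissipation for the flow of $K$-outward minimizing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53E10, 35R11, 49Q20.}
\keywords{Nonlocal curvature flows, outward minimizing sets, minimizing movements, energy identity, partial regularity.}

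\begin{document}

\begin{abstract}
We study the nonlocal curvature flow of bounded outward minimizing sets and settle two questions of Cesaroni and Novaga. The volume is continuous in time, as they expected. The outer flow, on the other hand, need not move into the initial set, although it does when the boundary has zero capacity. For kernels which are locally bounded below, we also remove the assumption of strong outward minimality. In the fractional case we prove that the evolving boundaries are Lipschitz graphs away from a relatively closed $\HH^{n-s}$-negligible set, and we deduce the exact energy dissipation identity through singularities. As a consequence, the fractional perimeters of the discrete evolutions converge uniformly in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E\subset\R^n$, $n\ge2$, be a bounded set, and let it move with outer normal velocity
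\begin{equation}\label{flow}
\partial_tx\cdot\nu=-H^K_{E_t}(x),\qquad
H^K_F(x):=\int_{\R^n}\big(1-\chi_F(x+z)-\chi_F(x-z)\big)K(z)\,dz .
\end{equation}
The kernel $K\ge0$ is even and satisfies
\begin{equation}\label{K}
\min\{1,|z|\}K\in L^1(\R^n),\qquad
\lim_{\rho\to0}\ \sup_{|e|=1}\int_{B_\rho\cap\{|z\cdot e|\le M|z|^2\}}K\,dz=0\quad\text{for all }M>0 .
\end{equation}
The second condition says that balls have finite and continuous curvature. It is required by the level set theory, and is therefore implicit in \cite{CN}. It follows from the first one when $K$ is radial or integrable. The main example is the fractional kernel $K(z)=|z|^{-n-s}$, $s\in(0,1)$. Formally, \eqref{flow} is the gradient flow of
\[
\Per(F):=L(F,F^c),\qquad\text{where}\quad L(A,B):=\int_A\int_BK(x-y)\,dx\,dy .
\]

Level set solutions of \eqref{flow} were constructed in \cite{Imb,CMP}, and the convergence of the minimizing movements $E_h(t)$ was proved in \cite{CMP}. Solutions may develop singularities \cite{CSiV} and may fatten \cite{CDNV}. Cesaroni and Novaga \cite[Theorem 6.3]{CN} considered strongly $K$-outward minimizing initial sets. They showed that the inner flow $E^-(t)$ is decreasing and $K$-outward minimizing, and that $E_h(t)\to E^-(t)$ outside a countable set of times. They also proved the convergence of the time integrals of the perimeters, and treated the outer flow $E^+(t)$ when $\partial E$ is $C^{1,1}$. They conjectured that $t\mapsto|E^-(t)|$ is continuous, and that $E^+(t)\subset\subset E$ with no regularity assumption \cite[Remarks 6.5 and 6.4]{CN}.

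We obtain the following results, where $u$ denotes the arrival time, $E^-(t)=\{u>t\}$.
\begin{itemize}
\item The first conjecture holds for every kernel. The discrete flows converge uniformly in time, and strong outward minimality is preserved with the same constant. If $K$ is locally bounded below, plain outward minimality of $E$ is enough, and it becomes strong instantly (Theorem \ref{main}).
\item For the fractional kernel, and every bounded outward minimizing set, the singular set is $\HH^{n-s}$-negligible and
\begin{equation}\label{energy}
\Per(E^-(t))+\int_0^t\!\int_{\{u=\tau\}}\frac{d\HH^{n-1}}{|\nabla u|^2}\,d\tau=\Per(E^-(0))\qquad\text{for all }t\ge0 .
\end{equation}
Here $1/|\nabla u|$ is the normal speed. Thus the perimeter never drops suddenly, and $\Per(E_h(t))$ converges uniformly in $t$ (Theorem \ref{frac}).
\item The second conjecture holds when $\partial E$ has zero $K$-capacity, for instance when $\HH^{n-1}(\partial E)<\infty$ (Theorem \ref{outer}). It is false in general, even for the fractional kernel and $|\partial E|=0$ (Theorem \ref{counter}).
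\end{itemize}
We also prove \eqref{energy} for integrable kernels. For the remaining kernels we only prove the inequality $\le$, and we do not know whether equality holds.

In the local case, the integrability of $1/|\nabla u|$ goes back to Evans and Spruck \cite{ES}, and minimizing movements of outward minimizing sets were studied in \cite{DL,ChN}. The analogue of \eqref{energy} is due to Metzger and Schulze \cite{MS}. We follow their plan of showing that a defect measure is carried by a set of zero capacity. They rely on the regularity theory of White \cite{W}, for which we know of no fractional counterpart, and Section \ref{secfrac} provides a substitute. Its first ingredient is a local ``flat implies Lipschitz'' lemma in the spirit of \cite{Caf}, proved by the method of Ishii and Lions \cite{IL}. A global result of this type, for sets bounded by two parallel hyperplanes, is due to Cameron \cite{Cam}.

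The plan is the following. Section \ref{secdef} collects definitions. In Section \ref{seclevel} we turn the viscosity inequalities for the arrival time into inequalities between measures, and in Section \ref{secmm} we estimate the speed of the discrete flow. Sections \ref{secmain}, \ref{secfrac} and \ref{secouter} contain the three groups of results listed above.

\section{Main definitions and properties}\label{secdef}

We write $d_F(x)=\dist(x,F^c)-\dist(x,F)$. We denote by $F^\circ$ the open set of points $x$ such that $|B_r(x)\setminus F|=0$ for some $r>0$. We set
\[
J(\phi):=\frac12\iint|\phi(x)-\phi(y)|K(x-y)\,dx\,dy=\int_\R\Per(\{\phi>t\})\,dt .
\]
We shall use the submodularity of the perimeter with its exact remainder, as in \cite{CSV}:
\begin{equation}\label{sub}
\Per(F)+\Per(G)=\Per(F\cap G)+\Per(F\cup G)+2L(F\setminus G,G\setminus F).
\end{equation}

\begin{definition}
Let $\Omega$ be open and $\delta\ge0$. A set $F\subset\subset\Omega$ is {\bf $\delta$-outward minimizing} in $\Omega$ if
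\[
\Per(G)\ge\Per(F)+\delta|G\setminus F|\qquad\text{whenever }F\subset G\subset\subset\Omega .
\]
A nonempty set $E$ is {\bf admissible} with constant $\delta$ if it has this property in some $\Omega$, and $E=E^\circ$. We then put
\[
\lambda:=\operatorname{ess\,inf}\{K(z):\ |z|<2\operatorname{diam}E\}.
\]
\end{definition}

The cases $\delta=0$ and $\delta>0$ are the $K$-outward minimizing and the strongly $K$-outward minimizing sets of \cite{CN}. The condition $E=E^\circ$ is only a normalization, see Remark \ref{rep}. By \eqref{sub}, a $\delta$-outward minimizing set $F$ satisfies
\begin{equation}\label{inter}
\Per(G)\ge\Per(G\cap F)+\delta|G\setminus F|+2L(G\setminus F,F\setminus G)\qquad\text{for all }G\subset\subset\Omega .
\end{equation}
Hence $\delta$-outward minimality is stable under finite intersections and, by lower semicontinuity, under $L^1$ limits compactly contained in $\Omega$.

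\begin{lemma}\label{erode}
If $F$ is $\delta$-outward minimizing in $\Omega$, so is $\{d_{F^\circ}>\eps\}$ for $0\le\eps<\dist(F,\Omega^c)$.
\end{lemma}

\begin{proof}
Let $0<r<\dist(F,\Omega^c)$ and $D=\bigcap_{z\in\mathbb Q^n\cap B_r}(F+z)$. We apply \eqref{inter} first to $F$ and then to its translates, and find that $D$ is $\delta$-outward minimizing in $\Omega$. By continuity of translations, $|D\setminus(F+z)|=0$ for all $z\in B_r$. By Fubini's theorem, $D$ agrees a.e.\ with $\{x:|B_r(x)\setminus F|=0\}=\{d_{F^\circ}\ge r\}$. Now let $r\downarrow\eps$.
\end{proof}

\begin{definition}
The {\bf curvature distribution} of a function $v$ is
\[
\mu_v(\phi):=\frac12\iint\sgn\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)K(x-y)\,dx\,dy ,
\]
where $\phi$ is Lipschitz with compact support.
\end{definition}

This is the divergence of the nonlocal calibration used in \cite{Cab,Pag}. Clearly $\mu_v(\phi)\le J(\phi)$, with equality if $\phi$ is a nondecreasing function of $v$. If $D$ is open, dominated convergence gives
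\begin{equation}\label{stab}
v_j\to v\ \text{ pointwise},\quad |D\cap\{v=t\}|=0\ \text{ for all }t\quad\Longrightarrow\quad\mu_{v_j}\to\mu_v\ \text{ in }D .
\end{equation}

\section{Level set formulation}\label{seclevel}

Let $U$ be the viscosity solution of
\begin{equation}\label{ls}
\partial_tU+|\nabla U|\,H^K_{\{U(\cdot,t)\ge U(x,t)\}}(x)=0
\end{equation}
whose initial datum is a truncation of $d_E$. The inner flow $E^-(t)=\{U(\cdot,t)>0\}$ depends only on the interior of $E$. The outer flow $E^+(t)=\{U(\cdot,t)\ge0\}$ depends only on its closure. We use the following facts, see \cite{Imb,CMP} and \cite[Section 3]{CN}.
\begin{itemize}
\item Both flows preserve inclusions and are semigroups. If $C$ is compact, $O$ is open and $C\subset O$, then $C^+(t)\subset O^-(t)$.
\item In space-time, inner flows are open and outer flows are closed. If $C_k\downarrow C$ are compact, then $C_k^+(t)\downarrow C^+(t)$.
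\item If $C(t)$ is a smooth family of compact sets with $\partial_tx\cdot\nu+H^K_{C(t)}<0$ on the boundary, then $C(t)\subset C(0)^+(t)$. In particular, the center of $B_r$ stays in $B_r^-(t)$ up to a time $T(r)>0$.
\end{itemize}

We say that a continuous function $u\ge0$ is the {\bf arrival time} of a bounded open set $E$ if $E^-(t)=\{u>t\}$ for all $t\ge0$. In this case
\begin{equation}\label{ball}
\min_{\overline B_r(x)}u\le u(x)-T(r)\qquad\text{if }\overline B_r(x)\subset E .
\end{equation}
By the semigroup property, $(u-t)_+$ solves \eqref{ls}. Let $\varphi$ be $C^2$ near $x\in E$, with $\nabla\varphi(x)\ne0$. Letting the splitting radius go to zero in \cite[Definition 2]{Imb}, we get
\begin{align}
H^K_{\{u\ge u(x)\}}(x)&\le1/|\nabla\varphi(x)|&&\text{if $u-\varphi$ has a local maximum at $x$,}\label{vsub}\\
H^K_{\{u>u(x)\}}(x)&\ge1/|\nabla\varphi(x)|&&\text{if $u-\varphi$ has a local minimum at $x$.}\label{vsup}
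\end{align}
By \eqref{K}, these curvatures are well defined in $[-\infty,+\infty]$. We call a function a {\bf subsolution} in an open set if it satisfies \eqref{vsub} there. By monotonicity of the curvature, a maximum of functions $u(\cdot+z)+\mathrm{const}$ over a compact family is a subsolution wherever all of them are.

The next two results use inf- and sup-convolutions to pass from viscosity to weak solutions. This is a classical device, see \cite{CL} for nonlocal minimal graphs.

\begin{proposition}\label{super}
Assume that $E$ has an arrival time $u$ which is locally Lipschitz in $E$. Then $1/|\nabla u|\in L^1_{\rm loc}(E)$, and $\mu_u\ge1/|\nabla u|$ in $E$.
\end{proposition}

\begin{proof}
Fix an open set $D\subset\subset E$. For small $\eps$, choose $\eta\in(0,\eps)$ with $2\eta\eps^2<T(\eps^2)$, and set
\[
g(z)=\eta|z|+\frac{(|z|-\eps^2)_+^2}{2\eps},\qquad v(x)=\min_z\{u(x+z)+g(z)\}.
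\]
Then $v\to u$ uniformly as $\eps\to0$. Let $x\in D$ and let $z$ be a minimizer. Since $u$ is Lipschitz near $\overline D$, we have $|z|\le C\eps$. By \eqref{ball}, $v(x)\le u(x)-T(\eps^2)/2$, so that $|z|\ge c_\eps>0$. Put $p(x)=-\nabla g(z)$, and note that $|p|\ge\eta$.

As $g$ is $C^{1,1}$ near $z$, a paraboloid with gradient $p$ touches $u$ from below at $x+z$. Moreover $v(x+w)\le u(x+z+w)+g(z)$ for all $w$. Hence \eqref{vsup} gives
\[
H^K_{\{v>v(x)\}}(x)\ge H^K_{\{u>u(x+z)\}}(x+z)\ge1/|p(x)| .
\]
We also have $v(x+w)\le u(x+z)+g(z-w)\le v(x)+p\cdot w+C_\eps|w|^2$ for small $w$, uniformly in $D$. This has two consequences. First, $\nabla v=p\ne0$ a.e.\ in $D$, so $\{v=v(x)\}$ is negligible for a.e.\ $x\in D$. Second, for small $w$ the values $v(x\pm w)$ can both exceed $v(x)$ only if $|p\cdot w|\le C_\eps|w|^2$. By \eqref{K}, the functions
\[
H_\rho(x)=\int_{|w|>\rho}\sgn\big(v(x)-v(x+w)\big)K(w)\,dw
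\]
are then bounded below in $D$, uniformly in $\rho$, and they converge a.e.\ to $H^K_{\{v>v(x)\}}(x)$. For $\phi\ge0$ supported in $D$, Fatou's lemma yields
\begin{equation}\label{fatou}
\int\frac{\phi}{|p|}\,dx\le\lim_{\rho\to0}\int\phi H_\rho\,dx=\mu_v(\phi)\le J(\phi).
\end{equation}

If $u$ is differentiable at $x$, comparing $z$ with $-\eps\nabla u(x)$ gives $|z/\eps+\nabla u(x)|^2\le o(1)$. Thus $p(x)\to\nabla u(x)$ as $\eps\to0$. By \eqref{fatou} and Fatou's lemma again, $1/|\nabla u|$ is locally integrable. In particular the level sets of $u$ in $E$ are negligible, and we conclude by \eqref{stab} and \eqref{fatou}.
\end{proof}

\begin{proposition}\label{subprop}
Let $v$ be bounded and uniformly continuous on $\R^n$, and let it be a locally Lipschitz subsolution in $D$. Assume that every $C^2$ function touching $v$ from above at a point of $D$ has gradient of norm at least $c>0$ at that point. Then $\mu_v\le1/|\nabla v|\le1/c$ in $D$.
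\end{proposition}

\begin{proof}
We repeat the previous argument for $v^\eps(x)=\max_z\{v(x+z)-|z|^2/2\eps\}$, with all inequalities reversed. Now $p=z/\eps$ is the gradient of a paraboloid touching $v$ from above, so $|p|\ge c$. We obtain $\mu_{v^\eps}(\phi)\le\int\phi/|p|$ and $p\to\nabla v$ a.e. Dominated convergence and \eqref{stab} give the result.
\end{proof}

\section{Minimizing movements}\label{secmm}

For $h>0$ and $F$ bounded, let $T_hF$ be any minimizer of $G\mapsto\Per(G)-\frac1h\int_Gd_F\,dx$, identified with its points of density one. We let $T_h\emptyset=\emptyset$ and $F_h(t)=T_h^{[t/h]}F$. We recall the following from \cite{CMP}, in the form given in \cite[Theorems 5.1 and 5.2]{CN}.
\begin{itemize}
\item There are a minimal and a maximal minimizer $T_h^\mp F$, both monotone in $F$. For small $h$ they lie in any given neighborhood of $\overline F$.
\item $T_h^+B_R\subset B_{R-hc(R)}$ if $hc(R)<R$, where $c(R)=\min H^K_{B_{CR}}$ and $C=C(n)$.
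\item Applying $T_h^-$ to the strict superlevel sets of the initial datum produces functions $U_h$ which converge locally uniformly to the solution of \eqref{ls}. By comparison, for small $h$ the set $F_h(t)$ contains any given compact subset of $F^-(t)$, and lies in any given neighborhood of $F^+(t)$.
\end{itemize}

We first note that the preservation of outward minimality needs no strictness at all.

\begin{proposition}\label{weak}
Let $E$ be admissible with constant $0$. Then, for every kernel, the sets $E^-(t)$ are nonincreasing and $0$-outward minimizing in $\Omega$.
\end{proposition}

\begin{proof}
Let $F\subset E$ be $0$-outward minimizing and $F'=T_h^-F$, with $h$ small. By \eqref{inter}, $F'\cap F$ is also a minimizer, so $F'\subset F$ a.e. If $F'\subset G\subset\subset\Omega$, then
\begin{equation}\label{om}
\Per(G)\ge\Per(G\cap F)\ge\Per(F')+\frac1h\int_{G\cap F\setminus F'}d_F\,dx\ge\Per(F').
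\end{equation}
By Lemma \ref{erode} and induction, the sets $\{U_h(\cdot,t)>\eps\}$ are nonincreasing in $t$ and $0$-outward minimizing for small $\eps>0$. For given $t$ and all but countably many $\eps$, they converge in $L^1$ to $\{U(\cdot,t)>\eps\}$. We conclude by letting $\eps\downarrow0$ and using the continuity of $U$.
\end{proof}

Next we sharpen the translation argument of \cite[Proposition 6.2]{CN} by keeping the remainder in \eqref{sub}.

\begin{proposition}\label{speed}
Let $E$ be admissible with constant $\delta$, and assume $\delta+\lambda>0$. For small $h$, the sets $F_k=T_h^kE$ are $0$-outward minimizing in $\Omega$, and
\begin{equation}\label{sep}
F_{k+1}+B_{h\delta_k}\subset F_k,\qquad\delta_k:=\delta+2\lambda(|E|-|F_{k+1}|)>0 .
\end{equation}
Moreover $\liminf_{h\to0}\big(\delta+2\lambda(|E|-|E_h(t)|)\big)>0$ for every $t>0$.
\end{proposition}

\begin{proof}
Suppose that $\lambda>0$, and let $B_R$ be the smallest ball containing $E$. Then $c(R)>0$, and $F_k\subset B_{R-khc(R)}$ while $kh$ is small. Since $|E\setminus B_{R'}|>0$ for $R'<R$, we get $|E\setminus F_1|>0$. Once \eqref{sep} is known, we also get the last assertion, which is trivial if $\lambda=0$.

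\step{Step 1: the case $k=0$.} Let $|z|\le h(\delta+2\lambda|E|)$ and $G=F_1+z\subset\subset\Omega$. By \eqref{inter} and the minimality of $F_1$,
\[
\big(\delta+2\lambda|E\setminus G|\big)|G\setminus E|\le\Per(G)-\Per(G\cap E)\le\frac1h\int_{G\setminus E}d_E(x-z)\,dx\le\frac{|z|}h|G\setminus E| .
\]
With $z=0$ this gives $F_1\subset E$ a.e., and so $\delta_0>0$. Since $|E\setminus G|\ge|E|-|F_1|$, it then gives $|G\setminus E|=0$ for all $|z|<h\delta_0$. This is \eqref{sep} for $k=0$.

\step{Step 2: induction.} Assume \eqref{sep} for $k-1$, with $F_k\neq\emptyset$. Then $d_{F_k}(x-z)\le d_{F_{k-1}}(x)+|z|-h\delta_{k-1}$. Let $G=F_{k+1}+z$. We compare $G$ with $G\cap F_k$, and $F_k$ with $G\cup F_k$, in the respective minimum problems. Adding and using \eqref{sub}, we get
\[
2L(G\setminus F_k,F_k\setminus G)\le\Big(\frac{|z|}h-\delta_{k-1}\Big)|G\setminus F_k| .
\]
With $z=0$ we find $F_{k+1}\subset F_k$. The left-hand side is thus at least $2\lambda(|F_k|-|F_{k+1}|)|G\setminus F_k|$, and $|G\setminus F_k|=0$ for $|z|<h\delta_k$. Finally, outward minimality follows from \eqref{om}.
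\end{proof}

\begin{remark}\label{rep}
Let $E$ be $\delta$-outward minimizing with $\delta+\lambda>0$, and identify it with its points of density one. Step 1 still applies and gives $T_hE\subset E^\circ$. Since $d_{E^\circ}\le d_E$, with equality on $E^\circ$, every discrete flow of $E$ is a discrete flow of $E^\circ$. The inner flows coincide as well, and by Lemma \ref{erode} the set $E^\circ$ is empty or admissible. So there is no loss in considering admissible sets.
\end{remark}

\section{$K$-flow of $K$-outward minimizing sets}\label{secmain}

From now on we write $E_t=E^-(t)$.

\begin{theorem}\label{main}
Let $E$ be admissible with constant $\delta\ge0$, and assume $\delta+\lambda>0$. Then $E$ has an arrival time $u$, which is locally Lipschitz in $E$, and the following hold.
\begin{enumerate}
\item $|\{u=t\}|=0$ for every $t>0$. The function $t\mapsto|E_t|$ is continuous, and $E_h(t)\to E_t$ in $L^1$, uniformly for $t\ge0$.
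\item Let $\delta(t)=\delta+2\lambda(|E|-|E_t|)$. For $t>0$ we have $\delta(t)>0$, and $\max\{u,t\}$ is $1/\delta(t)$-Lipschitz. The set $E_t$ is $\delta$-outward minimizing in $\Omega$, and $\delta(\tau)$-outward minimizing in $E_\tau$ for $0<\tau<t$.
\item $\mu_u$ is a measure on $E$, with
\begin{equation}\label{mu}
\mu_u\ge\frac{dx}{|\nabla u|},\qquad\mu_u(E_t)=\Per(E_t)\quad\text{for all }t\ge0 .
\end{equation}
Hence \eqref{energy} holds with $\le$. It holds with equality if $K\in L^1(\R^n)$.
\item $\Per(E_h(t))\to\Per(E_t)$ whenever $\mu_u(\{u=t\})=0$, and so for all but countably many $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1: the arrival time.} As in \cite{CN}, let $u_h=h\sum_{k\ge0}\chi_{F_k}$, so that $\{u_h>t\}=E_h(t)$. By \eqref{sep},
\begin{equation}\label{lip}
\big|\max\{u_h(x),t\}-\max\{u_h(y),t\}\big|\le\frac{|x-y|}{\delta+2\lambda(|E|-|E_h(t)|)}+h .
\end{equation}
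By Proposition \ref{speed}, a subsequence of $u_h$ converges uniformly to a continuous function $u$. It vanishes outside $E$, and $\max\{u,t\}$ is Lipschitz for every $t>0$.

If $x\in E_t$, then $x\in E_{t'}$ for some $t'>t$. Hence $x\in E_h(t')$ for small $h$, and $u(x)>t$. Conversely, let $u(x)>t+2\sigma$ with $\sigma>0$. The compact set $C=\{u\ge\sigma\}\subset E$ contains $E_h(2\sigma)$ for small $h$, while $x\in E_h(t+2\sigma)$. Therefore $x\in C^+(t)\subset E_t$. So $u$ is the arrival time, and the whole family $u_h$ converges.

\step{Step 2: the volume.} By Proposition \ref{super}, $\mu_u\ge1/|\nabla u|$ is a measure and $\nabla u\ne0$ a.e.\ in $E$. Thus the level sets in $E$ are negligible, and $|E_t|$ is continuous. For $\eps>0$ and small $h$ we have $E_{t+\eps}\subset E_h(t)\subset E_{(t-\eps)_+}$ for all $t$. This proves (1). The Lipschitz bound in (2) now follows from \eqref{lip}.

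\step{Step 3: the perimeter.} For $0<a<b$ we test $\mu_u$ with $\phi=\min\{(u-a)_+,b-a\}$. Since $\mu_u(\phi)=J(\phi)$,
\[
\int_a^b\mu_u(E_t)\,dt=\int_a^b\Per(E_t)\,dt .
\]
The sets $E_t$ are nested and $0$-outward minimizing. So $\Per(E_t)$ is nonincreasing and, by lower semicontinuity, right continuous. The function $\mu_u(E_t)$ is right continuous too, and \eqref{mu} follows. By the coarea formula, the integral in \eqref{energy} equals $\int_{\{0<u<t\}}dx/|\nabla u|$. This gives the inequality.

If $K\in L^1$, then $\mu_u$ has the continuous density $H(x)=\|K\|_1-2(K*\chi_{E_{u(x)}})(x)$. Let $u$ be differentiable at $x$. We apply \eqref{vsub} at maximum points of $u-|\cdot-x|^2/2\eps$ and let $\eps\to0$, obtaining $H(x)\le1/|\nabla u(x)|$. This proves (3).

\step{Step 4: strong outward minimality.} Let $E_t\subset G\subset\subset E$, and let $\phi_\eps$ be mollifications of $\chi_G$. Then $\mu_u(\phi_\eps)\le J(\phi_\eps)\le\Per(G)$, and $\phi_\eps\to1$ everywhere on the open set $E_t$. By \eqref{mu} and Fatou's lemma,
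\[
\Per(G)\ge\Per(E_t)+\int_{G\setminus E_t}\frac{dx}{|\nabla u|}.
\]
As $1/|\nabla u|\ge\delta(\tau)$ on $E_\tau$, this is the last claim in (2). If only $G\subset\subset\Omega$, we use \eqref{inter} for $E$ and then for $E_\tau$, and get
\[
\Per(G)\ge\Per(G\cap E_\tau)+\delta|G\setminus E|\ge\Per(E_t)+\delta|G\cap E_\tau\setminus E_t|+\delta|G\setminus E| .
\]
Letting $\tau\downarrow0$ completes the proof of (2).

\step{Step 5: the discrete perimeters.} Let $0\le\tau<t$. For small $h$, the outward minimizing set $E_h(t)$ is contained in $E_\tau$. Hence
\[
\Per(E_t)\le\liminf_{h\to0}\Per(E_h(t))\le\limsup_{h\to0}\Per(E_h(t))\le\mu_u(E_\tau).
\]
We let $\tau\uparrow t$ and obtain (4).
\end{proof}

We now locate the defect in \eqref{mu}.

\begin{definition}
A point $x\in E$ is {\bf regular} if there are a ball $B$ centered at $x$ and a nonempty open convex cone $\Gamma$ such that $u(y+z)<u(y)$ whenever $y,y+z\in B$ and $z\in\Gamma$. The remaining points of $E$ form the {\bf singular set} $S$.
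\end{definition}

The set $S$ is closed in $E$. Near a regular point, all the level sets of $u$ are Lipschitz graphs in a common direction.

\begin{proposition}\label{regular}
Under the assumptions of Theorem \ref{main}, $\mu_u=dx/|\nabla u|$ in $E\setminus S$.
\end{proposition}

\begin{proof}
Let $B\subset\subset E$ and $\Gamma$ be as in the definition, with $e_n\in\Gamma$, and let $D\subset\subset B$ be open. We have $|\nabla u|\le C|\partial_nu|$ a.e.\ in $B$, so $1/|\partial_nu|\in L^1(B)$. For small $\eps$, choose $\eta\in(0,\eps)$ such that $u(x+\eps e_n)+\eta\eps<u(x)$ on $\overline D$, and set
\[
v(x)=\max_{0\le a\le\eps}\{u(x+ae_n)+\eta a\}.
\]
For $x\in D$ the maximum is attained at some $a<\eps$. Hence $v(x-be_n)\ge v(x)+\eta b$ for small $b>0$, and Proposition \ref{subprop} gives $\mu_v\le1/|\nabla v|$ in $D$.

On $W=D\cap\{v>u\}$ we have $a>0$, so the same inequality holds for small $b<0$. Thus $\partial_nv=-\eta$ a.e.\ on $W$, whereas $\nabla v=\nabla u$ a.e.\ on $D\setminus W$. For a.e.\ $x\in W$, the mean of $|\partial_nu|$ on the segment $[x,x+ae_n]$ is less than $\eta$. So $Z=B\cap\{|\partial_nu|<2\eta\}$ fills at least half of this segment. The weak maximal inequality on vertical lines gives $|W|\le C|Z|$. Therefore
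\[
\int_W\frac{dx}{|\nabla v|}\le\frac{|W|}\eta\le2C\int_Z\frac{dx}{|\partial_nu|}\longrightarrow0\qquad\text{as }\eps\to0 .
\]
Since $v\to u$ uniformly, \eqref{stab} yields $\mu_u\le1/|\nabla u|$ in $D$.
\end{proof}

\section{Fractional flow of outward minimizing sets}\label{secfrac}

In this section $K(z)=|z|^{-n-s}$, so that $\lambda>0$, and $E$ is admissible with constant $0$. Unless otherwise stated, constants depend only on $n$ and $s$. A ball of radius $R$ has curvature $c_sR^{-s}$, and shrinks according to $\dot R=-c_sR^{-s}$.

By a {\bf rescaling} we mean a function
\[
u_{x,r}(y)=r^{-1-s}\big(u(x+ry)-u(x)\big),\qquad\text{where }B_{4r}(x)\subset E\text{ and }u(x)>4r^{1+s}.
\]
Inequalities \eqref{vsub} and \eqref{vsup} are invariant under this scaling, and
\[
\int_{B_1}\frac{dy}{|\nabla u_{x,r}|}=r^{s-n}\int_{B_r(x)}\frac{dy}{|\nabla u|}.
\]
We start with density estimates.

\begin{lemma}\label{dens}
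Let $B_r(x)\subset E$ and $t>0$. Then
\begin{enumerate}
\item $L(E_t\cap B_r(x),B_r(x)\setminus E_t)\le Cr^{n-s}$;
\item $|B_r(x)\setminus E_t|\ge c_0r^n$ if $u(x)\le t$;
\item $|B_r(x)\cap\{u\ge u(x)-r^{1+s}\}|\ge c_0r^n$ if $u(x)>r^{1+s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by comparing $E_t$ with $E_t\cup B_r(x)$. By \cite[Lemma 4.2]{CRS}, if the complement of an outward minimizing set has density at most $c(n,s)$ in a ball, then it is negligible in the ball of half the radius. So if (2) failed, we would have $u\ge t$ near $x$, and $u(x)>t$ by \eqref{ball}.

For (3) we normalize $x=0$, $r=1$ and $u(0)=1$. Let $F=\{u\ge0\}$ and suppose that $|F\cap B_1|<c_0$. Given $\eps>0$, if $c_0$ is small, the maximal inequality provides $y\in B_{1/8}\setminus F$ such that $|F\cap B_\rho(y)|\le\eps\rho^n$ for all $\rho\le1/2$. Let $f(\rho)=\rho^{1+s}/(1-4\rho)$. Since $f(1/8)<1$, the function $u-f(|\cdot-y|)$ has a positive maximum in $B_{1/4}(y)$, at a point $x_1\ne y$.

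Put $\rho=|x_1-y|$. The set $G=\{u\ge u(x_1)\}$ is contained in $F\setminus B_\rho(y)$. By \eqref{vsub},
\[
\rho^{-s}\ge\frac1{f'(\rho)}\ge H^K_G(x_1)\ge-c_s\rho^{-s}+2\int_{B_{2\rho}(y)\setminus(B_\rho(y)\cup F)}K(x_1-w)\,dw .
\]
The kernel $K(x_1-\cdot)$ is not integrable on $B_{2\rho}(y)\setminus B_\rho(y)$. By scaling, the last integral exceeds $(1+c_s)\rho^{-s}$ when $\eps$ is small enough, which is a contradiction.
\end{proof}

The next lemma is our regularity criterion. We let $\Gamma_0=\{z:z_n>|z|/2\}$.

\begin{lemma}\label{flat}
There is $\eps_0>0$ with the following property. Let $v$ be a rescaling such that
\[
v>2\ \text{ on }\overline B_2\cap\{x_n\le-\eps_0\},\qquad v<-2\ \text{ on }\overline B_2\cap\{x_n\ge\eps_0\}.
\]
Then $v(x-z)>v(x)$ whenever $x\in B_1$, $|v(x)|\le1$, $z\in\Gamma_0$ and $x-z\in B_2$. In particular, the origin is a regular point.
\end{lemma}

\begin{proof}
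\step{Step 1: doubling of variables.} Let $\gamma=\min\{(1-s)/12,\,s/4\}$ and $\beta=\gamma/(2n+2s)$. Set
\[
g(z)=z_n-\frac{|z|}2+\frac{|z|^{1+\beta}}8,\qquad\psi(x,t)=(|x|-1)_+^3+(|t|-1)_+^3 .
\]
For $0<|z|\le4$ we have
\[
g\le z_n-|z|/4,\qquad\partial_ng\ge1/2,\qquad|\nabla g|\le3/2,\qquad|D^2g|\le C/|z| .
\]
For $\eta\in(0,1)$ we maximize
\[
\Psi=g(x-y)-\psi(x,t)-(t-t')^2/\eta
\]
over $x,y\in\overline B_2$ and $t,t'\in[-2,2]$, under the constraints $t\le v(x)$ and $t'\ge v(y)$. If the conclusion fails, the maximum is at least some $m>0$ independent of $\eta$.

Let $(x_0,y_0,t_0,t_0')$ be a maximum point, $z=x_0-y_0$ and $\ell=|z|$. By flatness $z_n<2\eps_0$, and so
\[
m\le\ell\le8\eps_0,\qquad\psi(x_0,t_0)+(t_0-t_0')^2/\eta\le\ell .
\]
For small $\eps_0$ it follows that $|x_0|,|y_0|,|t_0|,|t_0'|<3/2$, and that $|\nabla_x\psi(x_0,t_0)|\le3\ell^{2/3}$. Put $F=\{v\ge t_0\}$ and $G=\{v>t_0'\}$. By Theorem \ref{main}(1), we can fix $\eta$ so small that $|F\setminus G|\le\frac12|B_{m/4}|$. Maximality gives
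\begin{equation}\label{max}
g(x-y)-\psi(x,t_0)\le g(z)-\psi(x_0,t_0)\qquad\text{for }x\in F\cap\overline B_2,\ y\in\overline B_2\setminus G .
\end{equation}
In particular, $F$ has an exterior tangent ball of radius $c\ell$ at $x_0$, and $G$ has an interior one at $y_0$.

\step{Step 2: the equation.} Since $\nabla_x\Psi\ne0$ at the maximum point, we have $t_0=v(x_0)$. Moreover $\partial_t\Psi\ge0$ there, and equality is excluded because $v$ is Lipschitz. So the level set of $\Psi$ in the variables $(x,t)$ is the graph of a $C^2$ function touching $v$ from above, with gradient $-\nabla_x\Psi/\partial_t\Psi$. We argue in the same way in $(y,t')$. With $\alpha=2(t_0'-t_0)/\eta>0$, \eqref{vsub} and \eqref{vsup} give
\[
H^K_F(x_0)\le\frac{\alpha-\partial_t\psi}{|\nabla g(z)-\nabla_x\psi|},\qquad
\frac{\alpha}{|\nabla g(z)|}\le H^K_G(y_0)\le C\ell^{-s}.
\]
Hence
\begin{equation}\label{up}
H^K_F(x_0)-H^K_G(y_0)\le C+C\ell^{2/3-s}\le C\ell^{\gamma-s}.
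\end{equation}

\step{Step 3: comparison of the curvatures.} Let $\rho=\ell^{13/12}$, $R=\ell^{3/4}$, $\zeta=\ell^{4/3}$ and $z'=z+\zeta e_n$. For $|w|\le R$ we have $\psi(x_0+w,t_0)-\psi(x_0,t_0)\le C\ell^{17/12}<\zeta/2$. By \eqref{max},
\begin{equation}\label{max2}
g(x_0+w-y)<g(z)+\zeta/2\qquad\text{if }|w|\le R,\ x_0+w\in F,\ y\in\overline B_2\setminus G .
\end{equation}
Since $g(z')\ge g(z)+\zeta/2$, the function $f(w)=\chi_G(x_0+w-z')-\chi_F(x_0+w)$ is nonnegative in $B_R$.

We split the integrals defining the two curvatures. On $B_\rho$ we use the tangent balls, and outside $B_R$ the trivial bound. On $B_R\setminus B_\rho$ we translate $G$ by $\zeta e_n$, using that $K\chi_{B_R\setminus B_\rho}$ has total variation at most $C\rho^{-1-s}$. This gives
\[
H^K_F(x_0)-H^K_G(y_0)\ge2\int_{B_R\setminus B_\rho}fK\,dw-C\big(\rho^{1-s}\ell^{-1}+R^{-s}+\zeta\rho^{-1-s}\big).
\]
Each error term is at most $\ell^{\gamma-s}$. By \eqref{up},
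\begin{equation}\label{small}
\int_{B_R\setminus B_\rho}fK\,dw\le C\ell^{\gamma-s}.
\end{equation}

\step{Step 4: a lower bound for $f$.} Let $N=\lceil\ell^{-\beta}\rceil$. For $M\in\{N,N+1\}$ and small $\eps_0$,
\[
g(Mz)=Mg(z)+\tfrac18M\ell^{1+\beta}(M^\beta-1)\ge g(z)+\ell .
\]
Thus $g(Mz+N\zeta e_n+w)\ge g(z)+\ell/2$ for $|w|<\ell/4$. The balls $D_j=B_{\ell/4}(x_0+jz')$, $|j|\le N$, are disjoint. They lie within distance $8\ell^{1-\beta}<R$ of $x_0$. Taking $y=y_0$ in \eqref{max2} we find $D_N\cap F=\emptyset$, and taking $w=0$ we find $D_{-N}\subset G$. Therefore
\[
\sum_{j=1-N}^N\int_{D_j-x_0}f\,dw=\sum_{j=1-N}^N\big(|G\cap D_{j-1}|-|F\cap D_j|\big)\ge|B_{\ell/4}|-|F\setminus G|\ge\tfrac12|B_{\ell/4}| .
\]
Since $|B_\rho|\le\frac14|B_{\ell/4}|$, the integral in \eqref{small} is at least $c\,\ell^{n-(1-\beta)(n+s)}=c\,\ell^{\gamma/2-s}$. As $\ell\le8\eps_0$, this is impossible for small $\eps_0$.
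\end{proof}

We now show that a flow which crosses a ball quickly dissipates a definite amount of energy. The point is that the estimate involves $1/|\nabla u|$, and not the possibly larger measure $\mu_u$.

\begin{lemma}\label{fast}
For every $A>0$ there is $c(A)>0$ such that every rescaling $v$ with $v\le A$ on $\overline B_1$ satisfies $\int_{B_1}dy/|\nabla v|\ge c(A)$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $A$.

\step{Step 1: a contact point.} Let $2\sigma=\min\{T(1/8),1\}$ and $F=\{v>-2\sigma\}$. By \eqref{ball} and Lemma \ref{dens}(2), $|B_{1/4}\setminus F|\ge c$. By Lemma \ref{dens}(1), for $\rho<1/8$,
\[
\int_{B_{1/4}\setminus F}|F\cap B_{2\rho}(y)|\,dy\le C\rho^{n+s}.
\]
So, for a small fixed $\rho$ with $\rho^{1+s}<\sigma$, there is $y_1\in B_{1/4}$ such that $|F\cap B_{2\rho}(y_1)|<c_0\rho^n$. Lemma \ref{dens}(3) then forces $v<-\sigma$ in $B_\rho(y_1)$.

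Fix a smooth $f\ge0$ with $f'>0$, $f(1/4)\le\sigma/2$ and $f(3/8)\ge A+\sigma$. The function $v-f(|\cdot-y_1|)$ is at least $-\sigma/2$ at the origin. Hence its maximum on $\overline B_{1/2}(y_1)$ is attained at a point $\bar y$ with $\rho\le|\bar y-y_1|\le3/8$. We move the origin to $\bar y$, rotate, and subtract $v(\bar y)\ge-\sigma/2$. Then
\begin{equation}\label{touch}
v(w)\le-aw_n+C|w|^2\quad\text{for }|w|\le\rho/2,\qquad\text{with }1/C\le a\le C .
\end{equation}

\step{Step 2: flatness.} By \eqref{vsub}, $H^K_{\{v\ge0\}}(0)\le C$. The half-space $\Pi=\{w_n<0\}$ has zero curvature, and \eqref{touch} gives $\int_{\{v\ge0\}\setminus\Pi}K\le C$. Therefore $\int_{\Pi\cap\{v\le0\}}K\le C$, and
\[
|B_{2r}\cap\Pi\cap\{v\le0\}|\le Cr^{n+s}.
\]
By Lemma \ref{dens}(2), for small $r$ the set $\{v>0\}$ contains $B_r\cap\{w_n<-Cr^{1+s/n}\}$. So it contains the ball with center $-\frac r2e_n$ and radius $\frac r2-Cr^{1+s/n}$.

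Let $\theta=r/M$, with $M$ large. By comparison, $\{v>3\theta^{1+s}\}$ contains the concentric ball of radius $\frac r2-C\theta(Mr^{s/n}+M^{-s})$. If $|w|\le2\theta$ and $w_n\le-\eps_0\theta$, then $|w+\frac r2e_n|\le\frac r2-\theta(\eps_0-4/M)$. Choosing first $M$ large and then $r$ small, we get $v>3\theta^{1+s}$ at all these points. By \eqref{touch}, for small $r$ we also have $v<-2\theta^{1+s}$ if $|w|\le2\theta$ and $w_n\ge\eps_0\theta$. Thus Lemma \ref{flat} applies to $v_{0,\theta}$.

\step{Step 3: dissipation.} Let $W=B_\kappa\cap(-\Gamma_0)$, with $\kappa>0$ small and fixed. By Lemma \ref{flat} and \eqref{touch}, $0<v\le C\kappa<\theta^{1+s}$ on $W$. By the same lemma, $|\nabla v|\le-C\partial_nv$ a.e.\ on $W$. Integrating along vertical segments we get $\int_W|\nabla v|\le C\kappa^n$. Hence
\[
\int_W\frac{dw}{|\nabla v|}\ge\frac{|W|^2}{\int_W|\nabla v|\,dw}\ge c\kappa^n.\qedhere
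\]
\end{proof}

We call $x_0\in E$ a {\bf slow point} if $r^{s-n}\int_{B_r(x_0)}dx/|\nabla u|\to0$ as $r\to0$. Since $1/|\nabla u|\in L^1(E)$, $\HH^{n-s}$-almost every point of $E$ is slow \cite[Section 2.4.3]{EG}.

By a {\bf minimal set} we mean a set which minimizes the fractional perimeter in every ball. Its boundary is understood in the measure-theoretic sense. We denote by $\Sing F$ the set of points of $\partial F$ near which $\partial F$ is not a $C^1$ hypersurface. We use the following known results.
\begin{itemize}
\item[(a)] Minimal sets form a compact class in $L^1_{\rm loc}$. Limits of singular points are singular, and blow-ups are cones \cite{CRS}.
\item[(b)] A minimal set with Lipschitz boundary is smooth \cite{FV}.
\item[(c)] Two nested minimal sets with a common boundary point coincide \cite[Theorem 1.1]{DSV}.
\end{itemize}

\begin{lemma}\label{blow}
Let $x_0$ be a slow point, $r_j\to0$, $u_j=u_{x_0,r_j}$, and $y_j\to y$. Up to a subsequence, the sets $F_j=\{u_j>u_j(y_j)\}$ converge in $L^1_{\rm loc}$ to a minimal set $F$. If $x_0+r_jy_j\in S$ for all $j$, then $y\in\Sing F$.
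\end{lemma}

\begin{proof}
By Lemma \ref{dens}(1), a subsequence converges to a set $F$ of locally finite fractional perimeter. Let $\overline F$ be the support of $\chi_F$, and $t_j=u_j(y_j)$. By Lemma \ref{fast}, for all $A,R,\eps>0$ and all large $j$,
\begin{equation}\label{slow}
\max_{\overline B_\eps(x)}u_j>u_j(x)+A\qquad\text{for every }x\in B_R .
\end{equation}

\step{Step 1: the limit is static.} Suppose that $x_j\to x$ and $u_j(x_j)\ge t_j-a$ for some $a$. Let $\eps\in(0,1)$. By \eqref{slow}, for large $j$ the ball $\overline B_\eps(x_j)$ contains a point where $u_j>t_j+1$. Lemma \ref{dens}(3) gives $|F_j\cap B_{2\eps}(x_j)|\ge c_0\eps^n$, and so $|F\cap B_{2\eps}(x)|\ge c_0\eps^n$. It follows that $u_j-t_j\to-\infty$ locally uniformly outside $\overline F$. Also, $F$ has positive lower density at each point of $\overline F$, so $|\overline F\setminus F|=0$.

The same argument applies to any limit $F'\subset F$ of the sets $\{u_j>t_j+a\}$, $a>0$. It gives $\overline F\subset\overline{F'}$, that is, $F'=F$ a.e. By Lemma \ref{dens}(2), we deduce that $u_j-t_j\to+\infty$ locally uniformly in $F^\circ$. In particular $y\in\partial F$.

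\step{Step 2: the limit is minimal.} Choose $\eps_j\to0$ so slowly that \eqref{slow} holds with $A=1$, $\eps=\eps_j$ and $R=1/\eps_j$, and that $r_j/\eps_j\to0$. Set
\[
v_j(x)=\max_{|z|\le\eps_j}\{u_j(x+z)-|z|/\eps_j\}.
\]
For $x\in B_{1/\eps_j}$ the maximum is attained at some $z\ne0$. Hence $v_j(x+bz/|z|)\ge v_j(x)+b/\eps_j$ for small $b>0$. By Proposition \ref{subprop}, $\mu_{v_j}\le\eps_j$ in $B_{1/\eps_j}$.

Let $\xi$ be a weak$^*$ limit of the functions $\sgn(v_j(x)-v_j(x'))$. It is antisymmetric and $|\xi|\le1$. By Step 1 and $v_j\ge u_j$, we have $\xi=1$ a.e.\ on $F\times F^c$. Moreover
\[
\iint\xi(x,x')\big(\phi(x)-\phi(x')\big)K(x-x')\,dx\,dx'\le0
\]
for all test functions $\phi\ge0$. By mollification, we may take $\phi=\chi_G$ with $G$ bounded and $\Per(G)<\infty$. For $G\subset F$ this gives $L(G,F^c)\le L(G,F\setminus G)$.

The same argument with $u_j$ in place of $v_j$, using $\mu_{u_j}\ge0$, gives $L(G,F)\le L(G,F^c\setminus G)$ for bounded $G\subset F^c$. Both inequalities are trivial when $\Per(G)=\infty$. Together they are equivalent to minimality \cite[Section 2]{CRS}.

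\step{Step 3: regular points.} Suppose that $\partial F$ is $C^1$ near $y$. By Step 1, for a small fixed $\theta$ and large $j$, a rotation of $(u_j)_{y_j,\theta}$ satisfies the assumptions of Lemma \ref{flat}. So $x_0+r_jy_j$ is regular.
\end{proof}

Singular sets of ordered families of minimizers also arise in the theory of generic regularity, see \cite{CMS} and, in the nonlocal setting, \cite{DFV}. We only need the following rough bound, which is proved by the cone splitting argument used in that theory.

\begin{lemma}\label{family}
Let $\mathcal F$ be a family of minimal sets which is totally ordered by inclusion. Then $\Sigma=\bigcup_{F\in\mathcal F}\Sing F$ has Hausdorff dimension at most $n-1$.
\end{lemma}

\begin{proof}
For $y\in\Sigma$, choose $F_y\in\mathcal F$ with $y\in\Sing F_y$. Let $\mathcal C$ be the compact class of minimal cones which are singular at the vertex $0$. Fix a metric for $L^1_{\rm loc}$ and $\eps>0$. Let $\Sigma_k$ be the set of $y\in\Sigma$ such that $(F_y-y)/r$ is $\eps$-close to $\mathcal C$ for all $r<1/k$. By (a), $\Sigma=\bigcup_k\Sigma_k$.

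Given $\eta>0$, we claim that for small $\eps$ each set $\Sigma_k\cap B_r(y)$, with $y\in\Sigma_k$ and $r<1/k$, lies within $\eta r$ of a hyperplane through $y$. Otherwise we rescale and let $\eps\to0$. We find linearly independent points $y^1,\dots,y^n$ and cones $C_0,\dots,C_n\in\mathcal C$ such that $C_i+y^i$ and $C_0$ are nested. Blowing down, $C_i$ and $C_0$ are nested too, and $C_i=C_0$ by (c). So the convex cone $\{z:C_0+z\subset C_0\}$ contains $y^i$ or $-y^i$ for each $i$, and has nonempty interior. Then $\partial C_0$ is a Lipschitz graph, which contradicts (b).

By the claim, $\Sigma_k\cap B_r(y)$ is covered by $C\eta^{1-n}$ balls of radius $\eta r$ centered on $\Sigma_k$. Given $d>n-1$, we choose $\eta$ with $C\eta^{d+1-n}<1$. Iterating the covering gives $\HH^d(\Sigma_k)=0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{frac}
Let $K(z)=|z|^{-n-s}$ and let $E$ be admissible with constant $0$. Then
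\[
\HH^{n-s}(S)=0\qquad\text{and}\qquad\mu_u=\frac{dx}{|\nabla u|}\ \text{ in }E .
\]
Consequently \eqref{energy} holds, the function $t\mapsto\Per(E_t)$ is absolutely continuous, and
\[
\sup_{t\ge0}\big|\Per(E_h(t))-\Per(E_t)\big|\to0\qquad\text{as }h\to0 .
\]
\end{theorem}

\begin{proof}
Let $d=n-s$ and suppose that $\HH^d(S)>0$. At $\HH^d$-almost every point of $S$, the upper density of $S$ with respect to the content $\HH^d_\infty$ is positive \cite[2.10.19]{Fed}. So there are a slow point $x_0$ and radii $r_j\to0$ such that the compact sets $S_j=\overline B_1\cap(S-x_0)/r_j$ satisfy $\HH^d_\infty(S_j)\ge c>0$. A subsequence converges in the Hausdorff distance to a compact set $\Sigma$, and $\HH^d_\infty(\Sigma)\ge c$.

Let $\{y^k\}$ be dense in $\Sigma$. Lemma \ref{blow} and a diagonal argument give minimal sets $F^k$ with $y^k\in\Sing F^k$. They are totally ordered, being limits of superlevel sets of the same functions $u_j$. The closure of $\{F^k\}$ in $L^1_{\rm loc}$ is still totally ordered. By (a), its singular points cover $\Sigma$. Since $d>n-1$, this contradicts Lemma \ref{family}.

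Hence $\HH^{n-s}(S)=0$. Testing $\mu_u(\phi)\le J(\phi)$ with a cutoff function, we get $\mu_u(B_r(x))\le Cr^{n-s}$ whenever $B_{2r}(x)\subset\subset E$. Thus $\mu_u(S)=0$, and Proposition \ref{regular} gives $\mu_u=dx/|\nabla u|$. Now \eqref{energy} follows from \eqref{mu} and the coarea formula.

By Theorem \ref{main}(4), the nonincreasing functions $\Per(E_h(t))$ converge at every $t$. The limit is continuous and vanishes for large $t$, so the convergence is uniform.
\end{proof}

\begin{remark}
The singular set can have dimension $n-1$. A thin spherical shell has positive fractional curvature, so it is admissible by \cite[Theorem 2.10]{CN}. Its arrival time is radial. The maximum points of $u$ are singular, and they include a whole sphere.
\end{remark}

\section{The outer flow}\label{secouter}

We return to general kernels. A compact set $N$ has {\bf zero $K$-capacity} if there are bounded open sets $O_j\supset N$ with $\Per(O_j)+|O_j|\to0$. The perimeter is subadditive, and $\Per(B_r)=o(r^{n-1})$ by \eqref{K}. So this holds if $\HH^{n-1}(N)<\infty$. For the fractional kernel $\HH^{n-s}(N)=0$ is enough, and for an integrable kernel $|N|=0$ is enough.

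\begin{theorem}\label{outer}
Let $E$ be admissible with constant $\delta>0$, and assume that $\partial E$ has zero $K$-capacity. Then, for every $t>0$,
\[
E^+(t)=\{u\ge t\}\subset\subset E\qquad\text{and}\qquad|E^+(t)\setminus E^-(t)|=0 .
\]
\end{theorem}

\begin{proof}
\step{Step 1: approximation from outside.} Fix smooth open sets with $E\subset\subset\Omega''\subset\subset\Omega'\subset\subset\Omega$, and let $O_j\supset\partial E$ be as in the definition. We may assume $O_j\subset\Omega''$, because
\[
\Per(O_j\cap\Omega'')\le\Per(O_j)+L(O_j\cap\Omega'',\R^n\setminus\Omega'')\to0 .
\]
Let $G_j$ minimize $\Per(G)-\frac\delta2|G|$ among the sets with $E\cup O_j\subset G\subset\Omega'$. A minimizer exists, by convex relaxation and the coarea formula for $J$. Comparing $G_j$ with $E\cup O_j$ and using the outward minimality of $E$, we get $\frac\delta2|G_j\setminus E|\le\Per(O_j)\to0$.

\step{Step 2: $G_j\subset\subset\Omega'$ for large $j$.} Let $d=d_{\Omega'}$. Choose $\sigma>0$ such that $d$ is smooth in $\{|d|<3\sigma\}$ and this set does not meet $\Omega''$. Put $G=G_j$ and $A=G\cap\{d<\sigma\}$. By minimality,
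\begin{equation}\label{cut}
L(A,G^c)-L(A,G\setminus A)\le\tfrac\delta2|A| .
\end{equation}
We split $K=K_1+K_2$, with $K_2=K\chi_{B_\rho}$ and $\rho<\sigma$. The contribution of $K_2$ to the left-hand side is at least
\[
\int_A\int_{A^c}\sgn\big(d(x)-d(y)\big)K_2(x-y)\,dy\,dx .
\]
By antisymmetry, this equals $\int_AH^{K_2}_{\{d>d(x)\}}(x)\,dx$. By \eqref{K}, it is at least $-\frac\delta8|A|$ for small $\rho$.

The contribution of $K_1$ is at least $\int_A(\|K_1\|_1-2K_1*\chi_G)$. For small $\rho$ we have
\[
\|K_1\|_1-2K_1*\chi_E\ge\tfrac78\delta\qquad\text{on }\{0<d<\sigma\}.
\]
Indeed, on this set $K_1*\chi_E=K*\chi_E$ is bounded and independent of $\rho$. If $K\notin L^1$, then $\|K_1\|_1\to\infty$. If $K\in L^1$, outward minimality gives $\|K\|_1-2K*\chi_E\ge\delta$ on $\Omega\setminus\overline E$.

With $\rho$ fixed, $2K_1*\chi_{G_j\setminus E}\le\delta/8$ for large $j$. So the left-hand side of \eqref{cut} is at least $\frac58\delta|A|$, and $|A|=0$.

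\step{Step 3: conclusion.} By Step 2 and Lemma \ref{erode}, $G_j^\circ$ is admissible in $\Omega'$ with constant $\delta/2$, and it contains $\overline E$. Its arrival time is $2/\delta$-Lipschitz by Theorem \ref{main}. Hence
\[
E^+(t)+B_{\delta t/2}\subset(G_j^\circ)^-(t)+B_{\delta t/2}\subset\Omega' .
\]
Since $\Omega'$ is arbitrary, the open set $E^+(t)+B_{\delta t/2}$ is contained in $\overline E$. As $|\partial E|=0$, it is contained in $E^\circ=E$.

By comparison, $E^+(t)\subset E^-(t-\tau)$ for all $\tau\in(0,t)$, so $E^+(t)\subset\{u\ge t\}$. The opposite inclusion holds because the outer flow is closed in space-time. The last claim is Theorem \ref{main}(1).
\end{proof}

We conclude by showing that the assumption on $\partial E$ cannot be dropped.

\begin{theorem}\label{counter}
Let $K(z)=|z|^{-n-s}$. There is an admissible set $E$, with constant $\delta>0$ and $|\partial E|=0$, such that $E^+(t)\setminus\overline E$ has nonempty interior for some $t>0$. In particular, the flow of $E$ fattens.
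\end{theorem}

\begin{proof}
\step{Step 1: small holes close up.} Let $\tau=4/c_s$ and let $M$ be large. For $r\le1$ and $R\ge M/2$, the annulus $\overline B_R\setminus B_r$ has curvature at most $-c_s/2$ on the inner sphere, and at most $1$ on the outer one. So $\overline B_{M-2t}\setminus B_{1-c_st/4}$ is a strict subflow for $t<\tau$. Therefore the outer flow of $\overline B_M\setminus B_1$ contains $\overline B_{M/2}$ at time $\tau$. We also take $M$ so large that $T(M/4)>\tau$.

Let $\Lambda=2M\mathbb Z^n+B_1$. For every compact set $C$ we then have
\begin{equation}\label{holes}
\overline B_{2M}(x)\setminus\Lambda\subset C\quad\Longrightarrow\quad x\in C^+(\tau).
\end{equation}
Indeed, if $x$ is within $M/2$ of a lattice point, we use the annulus centered at that point. Otherwise we use the ball $\overline B_{M/4}(x)$.

\step{Step 2: a null set whose flow contains a ball.} Let $r_k=(8M)^{-k}$, and define
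\[
N_k=\overline B_1\setminus\bigcup_{i=1}^kr_i\big(2M\mathbb Z^n+B_{1/2}\big),\qquad
D_k=\{x:\overline B_{r_k/2}(x)\subset N_k\},\qquad N=\bigcap_kN_k .
\]
The set $N$ has no points of density one, so $|N|=0$. If $x\in D_{k-1}$, then $\overline B_{2Mr_k}(x)\setminus r_k\Lambda\subset D_k$. By \eqref{holes} and scaling, $D_{k-1}\subset D_k^+(\tau r_k^{1+s})$. Hence
\[
\overline B_{1/2}=D_0\subset N_k^+(t_k),\qquad t_k=\tau\sum_{i=1}^kr_i^{1+s}\uparrow t_*<\infty .
\]
For $i\ge k$ we get $\overline B_{1/2}\subset N_k^+(t_i)$. Letting $i\to\infty$ and then $k\to\infty$, we obtain $\overline B_{1/2}\subset N^+(t_*)$.

\step{Step 3: an outward minimizing set whose closure contains $N$.} Let $2\delta=\int_{|z|>6}K$, so that $\Per(A)\ge2\delta|A|$ for all $A\subset B_3$. Take a sequence of open balls whose centers are dense in $N$ and whose perimeters have sum less than a small $\eps$. Their union $O\subset B_{3/2}$ satisfies $N\subset\overline O$ and $|\overline O\setminus O|=0$.

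Let $G$ minimize $\Per(G)-\delta|G|$ among the sets with $O\subset G\subset B_3$. Then $|G|\le\eps/\delta$. For $A\subset G\setminus O$ of finite perimeter, minimality gives $L(A,G^c)\le L(A,G\setminus A)+\frac12\Per(A)$. Hence
\[
\Per(A)\le4L(A,G\setminus A).
\]
Up to the constant, this is the only property used in the proof of \cite[Lemma 4.2]{CRS}. So $|G\cap B_r(x)|\ge cr^n$ whenever $x$ is in the support of $\chi_G$ and $B_r(x)\cap O=\emptyset$.

For small $\eps$ this implies that $G\subset B_2$ a.e., so $G$ is $\delta$-outward minimizing in $B_3$. It also implies that the support of $\chi_G$ agrees a.e.\ with $G$. The same lemma, applied to $G^c$, shows that every point of density one of $G$ lies in $G^\circ$. Thus $E=G^\circ$ is admissible, $|\partial E|=0$ and $N\subset\overline E$. Finally, $E^+(t_*)\supset\overline B_{1/2}$, while $|\overline E|\le\eps/\delta<|B_{1/2}|$.
\end{proof}

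\end{document}
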